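\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{quest}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notations}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}

\begin{document}

\title[Unstable compact foliations with simply connected leaves]{Compact foliations with simply connected leaves and unbounded volume}
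\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed connected manifold of positive dimension is the generic leaf of a real analytic foliation of a closed manifold whose leaves are all compact and have unbounded volume. In particular, such a foliation can have simply connected leaves. This answers a question from Langevin's 1992 list.
\end{abstract}

\maketitle

\section{Introduction}

A foliation $\F$ of a closed Riemannian manifold $M$ is called \emph{compact} if all of its leaves are compact. In that case we write $\vol(x)$ for the volume of the leaf $\F(x)$ through $x$, and we call $\F$ \emph{stable} if the function $\vol$ is bounded. Stability is equivalent to the leaf space being Hausdorff, and also to every holonomy group being finite \cite{Ep2}. All manifolds and foliations in this article are at least $C^\infty$.

\begin{definition}\label{defdepth}
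Let $B_0=M$, and let $B_{j+1}$ be the set of points of $B_j$ at which $\vol|_{B_j}$ is not locally bounded. The set $B:=B_1$ is the \emph{bad set} of $\F$. The \emph{depth} of $\F$ is the least $d$ such that $B_{d+1}=\emptyset$, or $\infty$ if there is no such $d$.
\end{definition}

Compact foliations of codimension one and two are stable \cite{Re,Ep1,EMS,V1}. Sullivan \cite{Sul} found an unstable foliation by circles of a closed $5$-manifold, and his paper also contains a real analytic example due to Thurston. Examples of codimension three \cite{EV} and of infinite depth \cite{V2} followed, again by circles.

Simply connected leaves behave much more rigidly. By Reeb's local stability theorem each of them has a neighborhood foliated as a product, so a compact foliation having only simply connected leaves is a fibration. Whether one such leaf already forces stability is Question A.1.2 in Langevin's list \cite{Lan}. We follow the formulation of \cite[Section 1.3.3]{Gog}, where it is recorded as open:

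\begin{quest}\label{quest}
Can a compact foliation of a closed connected manifold have leaves of arbitrarily large volume and also have simply connected leaves?
\end{quest}

Our main result is that it can, and that in fact no condition on the generic leaf alone implies stability. For a closed $k$-manifold $L$, let $m(L)$ be the least number of open sets covering $L$ over each of which $TL$ is trivial. One has $m(L)\leq k+1$.

\begin{thm}\label{thmA}
Let $L$ be a closed connected manifold of dimension $k\geq 1$. There is a real analytic compact foliation of a closed connected manifold $M$, with non-empty bad set $B$, such that:
\begin{enumerate}[label=(\roman*)]
\item every leaf in the open and dense set $M\setminus B$ is diffeomorphic to $L$ and has trivial holonomy,
\item every leaf in $B$ is diffeomorphic to the torus $\T^k$,
\item $\vol(x)$ tends to infinity as $x\in M\setminus B$ approaches $B$, and
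\item the depth is at most $m(L)$.
\end{enumerate}
\end{thm}

Taking $L=S^k$ gives:

\begin{cor}
Question \ref{quest} has a positive answer in every leaf dimension $k\geq 2$, already for real analytic foliations by spheres and tori.
\end{cor}

In the $C^\infty$ category the same behavior can be produced inside any fibration of large codimension:

\begin{thm}\label{thmB}
For every $k\geq 1$ there is an integer $q(k)$ with the following property. Let $M\to Q$ be a fiber bundle with closed connected $k$-dimensional fiber $L$ over a closed manifold of dimension at least $q(k)$, and let $D\subset Q$ be an open ball. Then $M$ has a $C^\infty$ compact foliation that agrees with the fibration outside the preimage of $D$, whose bad set is a non-empty hypersurface, and that satisfies {\rm(i)}, {\rm(ii)} and {\rm(iii)} of Theorem \ref{thmA}.
\end{thm}

For instance, using the standard fibrations over $\mathbb{HP}^n$, for large $n$ one gets an unstable foliation of $S^{4n+3}$ by $3$-spheres and $3$-tori, and one of $\mathbb{CP}^{2n+1}$ by $2$-spheres and $2$-tori. One can also realize all the manifolds $L$ at once:

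\begin{thm}\label{thmC}
For every $k\geq 1$ there is a $C^\infty$ compact foliation of a closed connected manifold in which every closed connected $k$-manifold occurs as a leaf with trivial holonomy.
\end{thm}

The examples of Sullivan and Thurston have depth one. So does the foliation of Theorem \ref{thmA} when $L$ is parallelizable. Our last theorem shows that the tangent bundle of $L$ does play a role in (iv). We call the unit tangent bundle of $L$ \emph{fiber homotopically trivial} if it has a continuous map to $S^{k-1}$ that is a homotopy equivalence on each fiber.

\begin{thm}\label{thmD}
Let $\F$ be a compact foliation of depth one of a closed connected manifold, such that every leaf in the bad set is diffeomorphic to $\T^k$. If $L$ is a simply connected leaf, then the unit tangent bundle of $L$ is fiber homotopically trivial.
\end{thm}

By the theorems of Milnor and Spanier \cite{MS} and Adams \cite{Ad}, the unit tangent bundle of $S^k$ is fiber homotopically trivial only for $k=1,3,7$. These three spheres are parallelizable, and $m(S^k)\leq 2$ for all $k$. Hence:

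\begin{cor}
Let $k\geq 2$. Among the unstable compact foliations of closed connected manifolds that have $S^k$ as a leaf and only tori in the bad set, the least possible depth is one if $k\in\{3,7\}$ and two otherwise.
\end{cor}

The closest earlier construction is Thurston's example in \cite{Sul}, and our basic mechanism is taken from it. When a curve in the Heisenberg group is dilated by $t$, its horizontal speed grows like $t$ and its central speed like $t^2$, so in the limit it follows the center. In higher dimensions the limit is a family of planes in a central torus, and these planes need not close up. The new step is a way to modify the leaves inside a given closed saturated set, prescribing their tangent planes, without changing the diffeomorphism type of any other leaf. Applied once for each trivialization of $TL$, it makes all the limit leaves compact. The construction is a real one; for recent stability results in the holomorphic category see \cite{Rib}.

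Section \ref{secvol} collects some facts about the function $\vol$. Theorem \ref{thmA} is proved in Sections \ref{secspin} and \ref{secanalytic}, Theorems \ref{thmB} and \ref{thmC} in Section \ref{secsmooth}, and Theorem \ref{thmD} in Section \ref{secdepth}. Section \ref{secexample} gives an explicit example in dimension $10$. It relies only on Lemma \ref{lemmajacobian} and is by itself enough to answer Question \ref{quest}.

\section{The volume function and the bad set}\label{secvol}

Throughout this section $\F$ is a compact $k$-dimensional foliation of a closed manifold $M$. The function $\vol$ is lower semicontinuous, so by Baire's theorem the closed set $B$ is nowhere dense. It is also saturated by leaves. See \cite{Ep2,EMS} for these facts.

We call a tubular neighborhood $V\to\Lambda$ of a leaf $\Lambda$ \emph{thin} if its fibers are transverse to $\F$. The projection then restricts to a finite covering map on every leaf contained in $V$. The following lemma is standard.

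\begin{lemma}\label{lemmastay}
Let $\Lambda$ be a leaf, $V$ a neighborhood of $\Lambda$ and $c>0$. There is a neighborhood $V'$ of $\Lambda$ such that every leaf of volume at most $c$ that meets $V'$ is contained in $V$.
\end{lemma}
\begin{proof}
Since $M$ is compact, the leafwise balls of radius one have volume bounded from below. So the leaves of volume at most $c$ have intrinsic diameter at most some constant $R$. The leafwise exponential map $T\F\to M$ is continuous, and it sends the compact set $\{v\in T\Lambda: |v|\leq R\}$ into $\Lambda$. Therefore it sends $\{v\in T_x\F:|v|\leq R\}$ into $V$ for all $x$ close to $\Lambda$.
\end{proof}

\begin{lemma}\label{lemmanearbad}
Suppose that $M$ is connected, $B\neq\emptyset$ and $L$ is a simply connected leaf. Then every neighborhood of $B$ contains a leaf whose universal cover is diffeomorphic to $L$.
\end{lemma}
\begin{proof}
By Reeb's local stability theorem $L$ is disjoint from $B$. Let $G$ be the connected component of $M\setminus B$ containing $L$. If $x\in G$, then $\vol$ is bounded near $x$, and by Lemma \ref{lemmastay} the leaves passing close to $x$ are finite covers of $\F(x)$. So the diffeomorphism type of the universal cover of $\F(x)$ is locally constant on $G$, and it is that of $L$.

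As $M$ is connected, there are points $x_n\in G$ converging to a point $x\in B$. Let $O$ be an open neighborhood of $B$, and suppose that each $\F(x_n)$ contains a point $y_n\notin O$. After passing to a subsequence, $y_n$ converges to a point $y\notin B$. The volumes of the leaves $\F(x_n)$ are then bounded, and Lemma \ref{lemmastay} shows that these leaves are eventually contained in any neighborhood of $\F(y)$. Thus $x\in\F(y)$, which is impossible because $B$ is saturated.
\end{proof}

In all of our examples instability will be detected as follows.

\begin{lemma}\label{lemmajacobian}
Let $\Pi:M\to L$ be a smooth map to a closed $k$-manifold, and let $Z\subset M$ be a closed set such that $d\Pi$ vanishes on $T_x\F$ for every $x\in Z$. Let $\Lambda_n$ be leaves that $\Pi$ maps diffeomorphically onto $L$ and that are eventually contained in every neighborhood of $Z$. Then the volume of $\Lambda_n$ tends to infinity.
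\end{lemma}
\begin{proof}
Give $L$ a metric of volume one, and let $J(x)$ be the absolute value of the Jacobian of $d\Pi|_{T_x\F}$. The function $J$ is continuous on $M$ and vanishes on $Z$, so $\max_{\Lambda_n}J\to 0$. On the other hand $\int_{\Lambda_n}J=1$ for every $n$.
\end{proof}

\section{Extending a foliation by tori}\label{secspin}

This section contains the main construction, Proposition \ref{proptori}. We treat the smooth and the real analytic cases together, so fix $r\in\{\infty,\omega\}$. We will use that every closed $C^r$ manifold has a $C^r$ embedding in a Euclidean space \cite{Wh,Mor}, and hence in a round sphere.

\begin{notation}
If $\F$ is a foliation of $U$ and $N$ is a manifold, the \emph{product foliation} of $U\times N$ is the one with leaves $\Lambda\times\{x\}$, for $\Lambda$ a leaf of $\F$ and $x\in N$. A diffeomorphism of $U\times N$ is \emph{vertical} if it preserves every fiber $\{w\}\times N$. For an endomorphism $S$ of a vector space, $\adj(S)$ denotes its adjugate. It is polynomial in $S$ and satisfies $\adj(S)S=\det(S)\,\mathrm{id}$.
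\end{notation}

\begin{definition}\label{defadmissible}
A tuple $(W,C,\F,E,a)$ is \emph{admissible} if $W$ is a closed $C^r$ manifold, $C\subset W$ is the zero set of a $C^r$ function, $\F$ is a $k$-dimensional $C^r$ foliation of $U:=W\setminus C$, $E$ is a rank $k$ $C^r$ subbundle of a trivial bundle $W\times\R^\ell$, and $a:E\to TW$ is a $C^r$ bundle morphism that maps $E|_U$ isomorphically onto $T\F$.
\end{definition}

No condition is imposed on the rank of $a$ over $C$.

The nilmanifolds that we need are the following. For $n,p\geq 1$ let $H$ be the set $\Hom(\R^p,\R^n)\times\R^p\times\R^n$ with the group law
$$(X,Y,z)(X',Y',z')=(X+X',\,Y+Y',\,z+z'+XY').$$
Its integer points form a cocompact lattice $\Gamma$, and we set $N_{n,p}=\Gamma\backslash H$. The group $H$ acts on $N_{n,p}$ on the right. The form
$$\vartheta=(dX,\;dY,\;dz-X\,dY)$$
is left invariant, so it descends to $N_{n,p}$, and we use it to trivialize $TN_{n,p}$. The central subgroup $\{(0,0,z)\}$ induces a free action of $\T^n=\R^n/\Z^n$ on $N_{n,p}$, generated by the constant vector fields $(0,0,z)$.

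\begin{lemma}\label{lemmaspin}
Let $(W,C,\F,E,a)$ be admissible, and let $\theta:E\to\R^n$ be a fiberwise linear $C^r$ map that is injective on $E_w$ for every $w\in C$. Then for some $N=N_{n,p}$ there is a $k$-dimensional $C^r$ foliation $\F'$ of $W\times N$ such that:
\begin{enumerate}[label=(\alph*)]
\item\label{spina} $U\times N$ is saturated, and on it $\F'$ is the image of the product foliation by a vertical $C^r$ diffeomorphism $\Phi$,
\item\label{spinb} for $w\in C$, the leaves meeting $\{w\}\times N$ are the orbits in $\{w\}\times N$ of the subspace $\theta(E_w)\subset\R^n$, and
\item\label{spinc} there is a $C^r$ isomorphism $a'$ from the pullback of $E$ onto $T\F'$.
\end{enumerate}
If $r=\infty$ and $O$ is a neighborhood of $C$, then $\Phi$ can be chosen to be the identity outside $O\times N$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a $C^r$ function with zero set $C$, and let $b:W\to\R^p$ be a $C^r$ embedding in the unit sphere. Define $\beta=db\circ a:E\to\R^p$, and let $\beta^*$ be its fiberwise adjoint for the Euclidean metrics. Set
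$$\delta=\det(\beta^*\beta),\qquad A=-\theta\circ\adj(\beta^*\beta)\circ\beta^*.$$
These are $C^r$ maps on all of $W$, with values in $\R$ and in $\Hom(\R^p,\R^n)$. The function $\delta$ has no zeros in $U$, because $\beta$ is injective there. Since $|b|=1$, the image of $\beta$ is orthogonal to $b$, that is, $\beta^*b=0$. Therefore
\begin{equation}\label{eqA}
Ab=0\qquad\text{and}\qquad -A\,db(a(e))=\delta\,\theta(e)\quad\text{for every }e\in E.
\end{equation}

Let $N=N_{n,p}$ and $s=\sigma^2\delta^2$. Define $g:U\to H$ and a vertical diffeomorphism $\Phi$ of $U\times N$ by
$$g=\big(A/s,\;b/s,\;0\big),\qquad \Phi(w,x)=(w,\,x\,g(w)).$$
As $\vartheta$ is left invariant, $d\Phi$ sends the vector $(v,0)$ to $(v,g^*\vartheta(v))$. Using $Ab=0$ one finds
$$g^*\vartheta=s^{-2}\big(s\,dA-A\,ds,\;\; s\,db-b\,ds,\;\; -A\,db\big).$$
For a vector valued function $h$ on $W$ write $\mu_h=\sigma\delta\,dh-2h\,d(\sigma\delta)$, so that $s\,dh-h\,ds=\sigma\delta\,\mu_h$. We take $v=a(e)$ and multiply $(v,g^*\vartheta(v))$ by $s^2/\delta=\sigma^4\delta^3$, which has no zeros in $U$. By \eqref{eqA} the result is
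\begin{equation}\label{eqanchor}
a'(e):=\Big(\sigma^4\delta^3\,a(e)\,;\;\;\sigma\,\mu_A(a(e)),\;\;\sigma\,\mu_b(a(e)),\;\;\theta(e)\Big).
\end{equation}

This formula has no denominators. It defines a $C^r$ morphism $a'$ from the pullback of $E$ to $T(W\times N)$ over all of $W\times N$. Over $U$ it is injective, and its image is tangent to the image by $\Phi$ of the product foliation. Over $C$ it reads $a'(e)=(0;0,0,\theta(e))$. So it is injective there too, and its image is tangent to the orbits described in \ref{spinb}.

The image of $a'$ is thus a $C^r$ field of $k$-planes with an integral manifold through every point. By Frobenius' theorem it is tangent to a $C^r$ foliation $\F'$. The integral manifolds that we have exhibited are connected and form a partition of $W\times N$, so they are exactly the leaves. This proves \ref{spina}, \ref{spinb} and \ref{spinc}.

For the last assertion use $g=(\chi A/s,\chi b/s,0)$, where $\chi$ is a smooth function supported in $O$ and equal to one near $C$. Over $U$ define $a'(e)$, as before, to be $\sigma^4\delta^3(a(e),g^*\vartheta(a(e)))$. Formula \eqref{eqanchor} still holds near $C\times N$, which is all that was needed.
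\end{proof}

The idea of writing a given form as $A\,db$, as in \eqref{eqA}, is the one behind universal connections \cite{NR}.

If $n=k$, the leaves in \ref{spinb} are tori. However, $n=k$ is possible only when $E|_C$ is trivial. In general we will first use a larger $n$, accepting non-compact leaves. What is gained is that afterwards the preimage of \emph{every} subset of $C$ is saturated, so that $C$ can be treated one piece at a time.

\begin{prop}\label{proptori}
Let $(W,C,\F,E,a)$ be admissible. Suppose that $C=C_1\cup\dots\cup C_m$, where each $C_j$ is the zero set of a $C^r$ function and $E|_{C_j}$ is topologically trivial. Then there are a closed connected nilmanifold $N$ and a $C^r$ foliation $\F'$ of $W\times N$ such that:
\begin{enumerate}[label=(\alph*)]
\item\label{toria} $U\times N$ is saturated, and on it $\F'$ is the image of the product foliation by a vertical $C^r$ diffeomorphism $\Phi$,
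\item\label{torib} every leaf in $C\times N$ is diffeomorphic to $\T^k$ and lies in a fiber $\{w\}\times N$, and
\item\label{toric} for each $j$, the volume of the leaves is a continuous function on $\big(C_j\setminus\bigcup_{i>j}C_i\big)\times N$.
\end{enumerate}
If $r=\infty$ and $O$ is a neighborhood of $C$, then $\Phi$ can be chosen to be the identity outside $O\times N$.
\end{prop}
\begin{proof}
A trivialization of $E|_{C_j}$ is the restriction to $E$ of a continuous map $C_j\to\Hom(\R^\ell,\R^k)$. Embed $W$ in a Euclidean space and approximate this map by a polynomial one. As $C_j$ is compact, we get a fiberwise linear $C^r$ map $\theta_j:E\to\R^k$ that is an isomorphism on $E_w$ for every $w\in C_j$.

We define by induction foliations $\F_j$ of manifolds $W_j=W\times N_0\times\dots\times N_j$, for $0\leq j\leq m$. Write $\rho_j:W_j\to W$ for the projection. The foliations will have the following properties:
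\begin{enumerate}[label=(\arabic*)]
\item there is a $C^r$ isomorphism $a_j:\rho_j^*E\to T\F_j$,
\item for every $w\in C$ the fiber $\rho_j^{-1}(w)$ is saturated, and
\item every leaf in $\rho_j^{-1}(C_1\cup\dots\cup C_j)$ is diffeomorphic to $\T^k$.
\end{enumerate}
Let $N_0$ and $\F_0$ be given by Lemma \ref{lemmaspin} applied to $(W,C,\F,E,a)$, with $\theta$ the inclusion of the fibers of $E$ in $\R^\ell$. Then (1) and (2) hold, and (3) is vacuous.

Suppose that $\F_{j-1}$ has been defined. By (2) the set $\hat C_j:=\rho_{j-1}^{-1}(C_j)$ is saturated. So the leaves of the restriction $\hat\F$ of $\F_{j-1}$ to $W_{j-1}\setminus\hat C_j$ are whole leaves of $\F_{j-1}$. The tuple $(W_{j-1},\hat C_j,\hat\F,\rho_{j-1}^*E,a_{j-1})$ is admissible. Let $N_j$ and $\F_j$ be given by Lemma \ref{lemmaspin} applied to this tuple and to the pullback of $\theta_j$. Since now $n=k$, the leaves of $\F_j$ in $\hat C_j\times N_j$ are the orbits of a free action of $\T^k$ on the factor $N_j$. Every other leaf of $\F_j$ projects diffeomorphically onto a leaf of $\F_{j-1}$. Hence (1), (2) and (3) hold for $\F_j$.

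Let $N=N_0\times\dots\times N_m$ and $\F'=\F_m$. Item \ref{torib} follows from (2) and (3). The $m+1$ vertical diffeomorphisms that were used are all defined over $U$. Extending each by the identity on the later factors and composing them gives \ref{toria}, as well as the last assertion.

In the same way, over the open set $W\setminus\bigcup_{i>j}C_i$ the foliation $\F'$ is the image of the product foliation induced by $\F_j$ under a diffeomorphism $\Psi$ that preserves the fibers of $\rho_m$. For $y$ lying over $C_j\setminus\bigcup_{i>j}C_i$, the leaf through $\Psi(y)$ is then parametrized by the embedding $z\mapsto\Psi(z\cdot y)$ of $\T^k$, where $\T^k$ acts on the factor $N_j$. Its volume depends continuously on $y$, which is \ref{toric}.
\end{proof}

\section{Every closed manifold is a generic leaf}\label{secanalytic}

We now prove Theorem \ref{thmA}. The obvious candidate for Proposition \ref{proptori} is $W=L\times S^1$ with $C=L\times\{0\}$. It does not work in the analytic category, because $L$ is not a finite union of proper analytic subsets. We replace it by a manifold in which copies of $L$ degenerate to a set with several analytic components. This manifold is a family of intersections of quadrics, as in the usual description of real moment-angle manifolds.

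By \cite{Wh} we may assume that $L$ is an analytic submanifold of some $\R^\ell$. Let $m=m(L)$, and let $O_1,\dots,O_m$ be an open cover of $L$ with each $TL|_{O_i}$ trivial.

\begin{lemma}\label{lemmah}
There are positive analytic functions $h_1,\dots,h_m$ on $L$ such that $h_i(p)=\min_jh_j(p)$ implies $p\in O_i$, and such that
$$W=\big\{(p,y_0,\dots,y_m)\in L\times\R^{m+1}:\; y_0^2+y_i^2=h_i(p)\ \text{ for }1\leq i\leq m\big\}$$
is a closed analytic manifold of dimension $k+1$.
\end{lemma}
\begin{proof}
Take a partition of unity $\{\chi_i\}$ subordinate to $\{O_i\}$, and polynomials $h_i$ with $|h_i-(2-\chi_i)|<\frac1{2m}$ on $L$. They are positive on $L$. Suppose that $h_i(p)$ is minimal, and choose $j$ with $\chi_j(p)\geq \frac1m$. Then $\chi_i(p)>\chi_j(p)-\frac1m\geq 0$, so $p\in O_i$. By Sard's theorem we can add small constants to the $h_i$, keeping the strict inequalities, so that $0$ becomes a regular value of $(p,y)\mapsto(y_0^2+y_i^2-h_i(p))_{1\leq i\leq m}$.
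\end{proof}

Let $\pi:W\to L$ be the projection. Define $\epsilon=y_1\cdots y_m$ and
$$C_i=\{y_i=0\},\qquad C=C_1\cup\dots\cup C_m=\{\epsilon=0\},\qquad U=W\setminus C.$$
On $C_i$ one has $h_i=y_0^2\leq h_j$ for all $j$. It follows that $\pi(C_i)\subset O_i$ and that $y_0$ has no zeros in $C$. In particular the function $t=y_0/\epsilon$, defined on $U$, tends to infinity in absolute value near $C$.

\begin{lemma}\label{lemmaU}
The set $U$ is dense in $W$, and $(\pi,t)$ maps each connected component of $U$ onto $L\times\R$ by an analytic diffeomorphism.
\end{lemma}
\begin{proof}
A point of $C$ is approximated by points with the same $p$ and a slightly smaller $|y_0|$, and these lie in $U$. Now fix the signs of $y_1,\dots,y_m$. The corresponding open and closed subset of $U$ is an analytic graph over $\{(p,y_0):y_0^2<\min_ih_i(p)\}$, and on it
$$t=\pm\,y_0\prod_{i}(h_i-y_0^2)^{-1/2},\qquad \frac{\partial t}{\partial y_0}=\frac1\epsilon\Big(1+\sum_i\frac{y_0^2}{h_i-y_0^2}\Big)\neq 0.$$
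For fixed $p$, the function $t$ is therefore strictly monotone in $y_0$, and it is unbounded at both ends of its interval of definition. So $(\pi,t)$ is a bijective local diffeomorphism from this subset to $L\times\R$.
\end{proof}

From now on we replace $W$ by one of its connected components. The set $C$ is still non-empty, since the components of $U$ are not compact. Let $\F$ be the foliation of $U$ by the components of the level sets of $t$, and let $E=\pi^*TL\subset W\times\R^\ell$.

\begin{lemma}\label{lemmaadmissible}
There is an analytic morphism $a:E\to TW$ such that $(W,C,\F,E,a)$ is admissible.
\end{lemma}
\begin{proof}
The form $\eta=\epsilon\,dy_0-y_0\,d\epsilon$ is analytic on $W$ and equals $\epsilon^2dt$ on $U$. By Lemma \ref{lemmaU}, the analytic morphism $S=(d\pi,\eta):TW\to E\oplus\R$ is an isomorphism over $U$, and there $S^{-1}(E\oplus 0)=T\F$. Both bundles carry analytic metrics induced from Euclidean spaces. Define $a(e)=\adj(S^*S)S^*(e,0)$. This is analytic on $W$, and over $U$ it equals $\det(S^*S)\,S^{-1}(e,0)$.
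\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $\pi(C_i)\subset O_i$, each $E|_{C_i}$ is trivial. So Proposition \ref{proptori} applies with $r=\omega$, and gives an analytic foliation $\F'$ of the closed connected manifold $M=W\times N$. Let $\Pi:M\to L$ be the projection.

The leaves in $C\times N$ are tori, and $\Pi$ is constant on each of them. By Lemma \ref{lemmaU} and Proposition \ref{proptori}\ref{toria}, each component of $U\times N$ is diffeomorphic to $L\times(\R\times N)$ foliated by copies of $L$, and $\Pi$ maps each of these leaves diffeomorphically onto $L$. Thus $\F'$ is compact. The leaves in $U\times N$ have trivial holonomy, and $\vol$ is continuous there.

Let $x_n\in U\times N$ be a sequence approaching $C\times N$. The function $t$ has a constant value $t_n$ on the leaf $\Lambda_n$ through $x_n$, and $|t_n|\to\infty$. On $\Lambda_n$ one has $|\epsilon|=|y_0|/|t_n|$, which tends to zero uniformly. So the leaves $\Lambda_n$ are eventually contained in every neighborhood of $C\times N$, and $\vol(x_n)\to\infty$ by Lemma \ref{lemmajacobian}. As $U$ is dense, the bad set is exactly $C\times N$. This proves (i), (ii) and (iii).

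For (iv) we show that $B_j\subset\big(\bigcup_{i\geq j}C_i\big)\times N$ for $1\leq j\leq m+1$. We have just seen this for $j=1$. Suppose it holds for some $j\leq m$, and let $x$ be a point of $B_j$ that does not lie over the closed set $\bigcup_{i>j}C_i$. Then a neighborhood of $x$ in $B_j$ is contained in $\big(C_j\setminus\bigcup_{i>j}C_i\big)\times N$, where $\vol$ is continuous by Proposition \ref{proptori}\ref{toric}. Hence $x\notin B_{j+1}$. This completes the induction and gives $B_{m+1}=\emptyset$.
\end{proof}

\section{Smooth foliations}\label{secsmooth}

Here we prove Theorems \ref{thmB} and \ref{thmC}. For $r=\infty$ the hypotheses of Proposition \ref{proptori} reduce to a condition on a vector bundle.

\begin{lemma}\label{lemmasmooth}
Let $W$ be a closed manifold, $C\subset W$ a closed set and $\F$ a foliation of $U=W\setminus C$. Suppose that $T\F$ is isomorphic to $E|_U$ for some vector bundle $E$ over $W$. Then Proposition \ref{proptori} applies with $r=\infty$, and $\dim N$ can be bounded in terms of $\dim W$ alone.
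\end{lemma}
\begin{proof}
Let $a_0:E|_U\to T\F$ be a smooth isomorphism, and let $\{\chi_j\}_{j\geq 1}$ be a locally finite partition of unity on $U$ with compact supports. Each $\chi_ja_0$ extends by zero to a smooth morphism $E\to TW$. Choose $c_j>0$ such that $c_j\chi_ja_0$ has $C^j$ norm at most $2^{-j}$. Then $a=\sum_jc_j\chi_ja_0$ is smooth on $W$, and on $U$ it is a positive multiple of $a_0$.

Let $d=\dim W$. The bundle $E$ has rank at most $d$, so it embeds in $W\times\R^{2d}$. Triangulate $W$. For $0\leq j\leq d$, the open stars in the barycentric subdivision of the barycenters of the $j$-simplices are disjoint and contractible, so $E$ is trivial over their union. Shrink this open cover to a closed one and intersect it with $C$. This writes $C$ as a union of $d+1$ closed sets over which $E$ is trivial. Each closed set is the zero set of a smooth function, so the hypotheses of Proposition \ref{proptori} hold.

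Its proof uses Lemma \ref{lemmaspin} exactly $d+2$ times. Each time $n\leq 2d$, and by Whitney's theorem $p$ can be taken to be twice the dimension of the current manifold plus two. This bounds $\dim N$.
\end{proof}

To prove Theorem \ref{thmB} we insert a model in a product neighborhood of a fiber (compare \cite[Proposition 1.2]{V3}).

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply Lemma \ref{lemmasmooth} to $W=L\times\R/\Z$, $C=L\times\{0\}$ and the foliation by the sets $L\times\{\tau\}$, with $O=L\times(-\frac14,\frac14)$. Each set $L\times\{\tau\}\times N$ is saturated by the resulting foliation, so we may restrict it to $L\times I\times N$, where $I=(-\frac12,\frac12)$. Call this restriction $\F'$. Its leaves in $\tau=0$ are tori on which the projection to $L$ is constant. The other leaves have product neighborhoods and project diffeomorphically onto $L$. By Lemma \ref{lemmajacobian} their volume tends to infinity as $\tau\to0$. For $|\tau|\geq\frac14$ the leaves are the sets $L\times\{\text{point}\}$.

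Let $q(k)$ be an upper bound for $2\dim N+2$ that depends only on $k$, and let $q=\dim Q\geq q(k)$. Embed $N$ in the ball $D$. A nilmanifold is parallelizable, so the normal bundle is stably trivial. Its rank exceeds $\dim N$, so it is trivial. Hence $D$ contains an open set diffeomorphic to $I\times N\times S$, where $S$ is a sphere of dimension $q-\dim N-1$.

The bundle $M\to Q$ is trivial over $D$, so the preimage of this open set is identified with $L\times I\times N\times S$. On it we replace the fibration by the product foliation induced by $\F'$. The two agree outside the compact set $|\tau|\leq\frac14$, so we obtain a smooth foliation of $M$. It has the required properties, and its bad set is $L\times\{0\}\times N\times S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Up to diffeomorphism there are countably many closed connected $k$-manifolds. Let $L_1,L_2,\dots$ be a list of them. Let $G$ be the Grassmannian of $k$-planes in $\R^{2k+1}$, let $\gamma$ be its tautological bundle, and choose a bundle $\nu$ such that $TG\oplus\nu$ is trivial. Let $\Sigma\to G$ be the unit sphere bundle of $\gamma\oplus\nu\oplus\R^2$, and let $E$ be the pullback of $\gamma$ to $\Sigma$. The manifold $\Sigma$ is closed and connected, its dimension is at least $2k+1$, and $T\Sigma$ is stably isomorphic to $E$.

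Compose the Gauss map of an embedding $L_i\subset\R^{2k+1}$ with a section of $\Sigma\to G$, and perturb the result to an embedding $L_i\subset\Sigma$. Then $E|_{L_i}\cong TL_i$. So the normal bundle of $L_i$ is stably trivial of rank greater than $k$, and therefore trivial. Let $V_i\cong L_i\times\R^{\dim\Sigma-k}$ be a tubular neighborhood.

Choose pairwise disjoint open arcs $I_i\subset S^1$. Let $W=\Sigma\times S^1$ and $U=\bigcup_iV_i\times I_i$, and let $\F$ be the foliation of $U$ by the parallel copies of the manifolds $L_i$. Each $V_i\times I_i$ deformation retracts onto $L_i$, so $T\F$ is isomorphic to the restriction to $U$ of the pullback of $E$. Lemma \ref{lemmasmooth} now gives a foliation of $W\times N$ in which $V_i\times I_i\times N$ is foliated as a product with leaf $L_i$, and all the remaining leaves are tori.
\end{proof}

\section{An obstruction in depth one}\label{secdepth}

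This section proves Theorem \ref{thmD}. We assume that $M$ is connected, that $B\neq\emptyset$, that $\vol$ is bounded on $B$ and that all the leaves in $B$ are tori. We will compare $T\F|_B$ with a flat bundle built from the first cohomology of the leaves.

Given a leaf $\Lambda\subset B$, choose a thin tubular neighborhood $V\to\Lambda$ and a diffeomorphism $\Lambda\cong\R^k/\Z^k$. Pulling back $(dz_1,\dots,dz_k)$ gives a closed $\R^k$-valued form $\theta$ on $V$ that is an isomorphism on each plane $T_x\F$. Let $U$ be the union of the leaves of $B$ contained in $V$. It is open in $B$ by Lemma \ref{lemmastay}. Each leaf in $U$ finitely covers $\Lambda$, so the components of $\theta$ form a basis of its first de Rham cohomology.

Fix finitely many such triples $(V_i,\theta_i,U_i)$ with $B=\bigcup_iU_i$. They define two cocycles with values in $\GL(k,\R)$. The first is given on $V_i\cap V_j$ by the equation $\theta_i=G_{ij}\theta_j$ on $T\F$, and it is a cocycle for the bundle $T\F$. The second assigns to $x\in U_i\cap U_j$ the unique matrix $A_{ij}(x)$ such that $\theta_i-A_{ij}(x)\theta_j$ is exact on $\F(x)$.

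For fixed $x$, the form $\theta_i-A_{ij}(x)\theta_j$ is closed on $V_i\cap V_j$. Hence on a small tubular neighborhood of $\F(x)$ one has
\begin{equation}\label{eqexact}
\theta_i-A_{ij}(x)\theta_j=d\psi\qquad\text{with $\psi$ bounded.}
\end{equation}
By Lemma \ref{lemmastay} this neighborhood contains the leaves through all points of $B$ near $x$. So $A_{ij}$ is locally constant, and it defines a flat vector bundle $\HH$ over $B$.

Let $S\F\to M$ be the unit sphere bundle of $T\F$. The next lemma is a version of the Alexander trick.

\begin{lemma}\label{lemmakappa}
There is a continuous map $\kappa:S\F|_B\to\HH$ that sends each sphere $S_x\F$ to $\HH_x\setminus\{0\}$ by a homotopy equivalence.
\end{lemma}
\begin{proof}
For $x\in U_i$, integrating $\theta_i$ from $x$ gives a diffeomorphism $D_{i,x}$ from the universal cover of $\F(x)$ based at $x$ onto $\R^k$, sending the base point to $0$. For $x\in U_i\cap U_j$ and $0<\lambda<\infty$ define
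$$D_{ij}^\lambda(x)(v)=\lambda^{-1}D_{i,x}\circ D_{j,x}^{-1}(\lambda v).$$
Set also $D^0_{ij}=G_{ij}$ and $D^\infty_{ij}=A_{ij}$. For each $\lambda\in[0,\infty]$ this is a cocycle with values in the homeomorphisms of $\R^k$ fixing $0$.

We claim that $D^\lambda_{ij}(x)(v)$ is continuous in $(x,\lambda,v)$. Let $\varphi_j(v,x)$ be the image of $x\in U_j$ under the time one map of the vector field tangent to $\F$ on which $\theta_j$ takes the constant value $v$. It is defined because $\F(x)$ is a compact subset of $V_j$, and it is continuous in $(v,x)$. For $0\leq\lambda<\infty$ one has
$$D^\lambda_{ij}(x)(v)=\int_0^1G_{ij}\big(\varphi_j(t\lambda v,x)\big)\,v\;dt,$$
which gives continuity at finite $\lambda$. By \eqref{eqexact}, for $x'\in B$ near $x$ and all $v$ one has
$$|D^\lambda_{ij}(x')(v)-A_{ij}(x)v|\leq 2\lambda^{-1}\sup|\psi|.$$
This gives continuity at $\lambda=\infty$ and proves the claim.

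The cocycle therefore defines a locally trivial bundle over $B\times[0,\infty]$ with fiber $\R^k\setminus\{0\}$. Since $B$ is compact, its restrictions to $\lambda=0$ and $\lambda=\infty$ are isomorphic. These are $T\F|_B$ and $\HH$ with their zero sections removed. We let $\kappa$ be the restriction of such an isomorphism to $S\F|_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
We first extend $\HH$ to a flat bundle near $B$. Choose compact sets $K_i\subset U_i$ covering $B$. On $K_i\cap K_j$ the map $A_{ij}$ takes finitely many values, on disjoint compact sets. So it extends to a locally constant map $A_{ij}'$ on a neighborhood of $K_i\cap K_j$ in $M$. The maps $A'_{ij}$ satisfy the cocycle identities near the sets $K_i\cap K_j\cap K_l$, and $A'_{ij}$ agrees with $A_{ij}$ at the points of $B$ near $K_i\cap K_j$. Let $O_i$ be the open $\epsilon$-neighborhood of $K_i$ in $M$. For small $\epsilon$, by compactness, the $A'_{ij}$ form a locally constant cocycle on the cover $\{O_i\}$. It defines a flat bundle over $O=\bigcup_iO_i$ extending $\HH$, which we still denote by $\HH$.

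The map $\kappa$ of Lemma \ref{lemmakappa} is a section of the pullback of $\HH$ to $S\F|_O$, defined on a closed subset. By Tietze's theorem it extends to $S\F|_O$. After shrinking $O$, the extension still sends each $S_x\F$ to $\HH_x\setminus\{0\}$ by a homotopy equivalence, as this is an open condition on $x$.

By Lemma \ref{lemmanearbad} there is a covering map $c:L\to\Lambda$ onto a leaf contained in $O$. Then $c^*T\F\cong TL$. The bundle $c^*\HH$ is flat and $L$ is simply connected, so it is trivial. Thus $\kappa$ induces a map from the unit tangent bundle of $L$ to $\R^k\setminus\{0\}$, and hence to $S^{k-1}$, that is a homotopy equivalence on every fiber.
\end{proof}

\section{A foliation by $3$-spheres and $3$-tori in dimension $10$}\label{secexample}

The codimensions produced by Proposition \ref{proptori} are large. For $L=S^3$ a single step is enough, and it can be written explicitly.

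\begin{example}\label{ex}
Let $H=\R^3\times\R^3$ with the group law $(u,z)(u',z')=(u+u',\,z+z'+u\times u')$, and let $N=\Gamma\backslash H$, where $\Gamma$ is the lattice of integer points. Trivialize $TN$ by the left invariant form $\vartheta=(du,\,dz-u\times du)$. The center of $H$ induces a free action of $\T^3$ on $N$.

Let $p\mapsto R_p$ be the double cover $S^3\to\mathrm{SO}(3)$. Identify $T_pS^3$ with $\R^3$ so that the derivative of $p\mapsto R_pv$ in the direction $\xi$ is $R_p(\xi\times v)$. For $s\neq 0$ define $g_s:S^3\to H$ by
$$g_s(p)=\big(s^{-1}R_pe_1,\;s^{-2}R_pe_2\big).$$
The graphs $\{(p,\,x\,g_s(p)):p\in S^3\}$, for $x\in N$, foliate $S^3\times N$ by $3$-spheres. Computing $g_s^*\vartheta$ and multiplying by $s^2$, one finds that their tangent planes are
\begin{equation}\label{eqexample}
\big\{\big(s^2\xi\,;\;s\,R_p(\xi\times e_1),\;R_pT\xi\big):\xi\in\R^3\big\},
\end{equation}
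where
$$T\xi=\xi\times e_2-e_1\times(\xi\times e_1)=(-\xi_3,\,-\xi_2,\,\xi_1-\xi_3).$$
The map $T$ is invertible. So \eqref{eqexample} is a field of $3$-planes for $s=0$ as well, namely the one tangent to the orbits of $\T^3$.

On $M=S^3\times N\times\R/2\pi\Z$ consider the plane field that is given on each slice $S^3\times N\times\{\tau\}$ by \eqref{eqexample} with $s=\sin\tau$. It is analytic and tangent to a compact foliation, whose leaves are $3$-spheres where $\sin\tau\neq0$ and $3$-tori where $\sin\tau=0$. By Lemma \ref{lemmajacobian}, applied to the projection onto $S^3$, the volume of the spheres tends to infinity as $\sin\tau\to 0$.
\end{example}

Example \ref{ex} has codimension seven, while compact foliations of codimension at most two are stable. We leave open whether an unstable compact foliation of a closed connected manifold can have a simply connected leaf in codimensions three to six.

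\end{document}
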